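\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Lotka Series and Weyl Law]{The Lotka Series and a Weyl Law for Age-Structured Diffusive Populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The semigroup in $L_1$ governing a linear age-structured diffusive population is resolved into its eigenmodes. The space dimension is arbitrary, and all rates may depend on both age and position. For almost every smooth death rate, all eigenvalues of the generator are simple, and the eigenfunction expansion converges absolutely in operator norm to the semigroup once time exceeds twice the maximal age. This time is optimal. The eigenvalues obey a Weyl law whose constant is determined by the convex hull of a cumulative diffusivity.
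\end{abstract}

\maketitle

\section{Introduction and Main Results}

Consider a population whose members age, diffuse, die, and reproduce in a region $\Om\subset\R^n$. Its density $u=u(t,a,x)$ at time $t>0$, age $a\in(0,a_m)$, and position $x$ solves
\begin{subequations}\label{P}
\begin{align}
\partial_t u+\partial_a u&=\dv_x\big(d(a,x)\nabla_xu\big)-m(a,x)u\,, && x\in\Om\,,\\
u(t,0,x)&=\int_0^{a_m} b(a,x)u(t,a,x)\,\rd a\,, && x\in\Om\,,\\
\partial_\nu u(t,a,x)&=0\,, && x\in\partial\Om\,,
\end{align}
\end{subequations}
with diffusivity $d$, death rate $m$, and birth rate $b$. The solutions are the orbits of a strongly continuous semigroup $(\mS(t))_{t\ge0}$ \cite{Webb,Walker}. Walker \cite{Walker} determined its generator $\A$ in the $L_1$-setting and showed that $\mS(t)$ is compact for $t>2a_m$. He deduced asynchronous exponential growth: up to an exponentially smaller error, $\mS(t)$ equals $e^{\lambda_0t}P_0$, where $\lambda_0$ is the dominant eigenvalue of $\A$ and $P_0$ its spectral projection. See \cite{RS,Thieme} for other approaches.

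Without spatial structure, this is the first term of the series
\begin{equation}\label{Lotka}
\sum_k e^{\lambda_kt}P_k
\end{equation}
over all eigenvalues, by which Lotka \cite{Lotka} solved the renewal equation. The other terms describe the oscillations of the population. Feller \cite{Feller} pointed out that the validity of this series needs proof. If the rates do not depend on $x$, then \eqref{P} splits into scalar renewal equations, and the spectrum can be studied by separation of variables \cite{GC}. In general, however, the elliptic operators belonging to different ages do not commute. Eventual compactness then still gives asymptotic expansions with finitely many terms. It does not say whether \eqref{Lotka} converges, whether its sum is $\mS(t)$, or how the $\lambda_k$ are distributed, and we know of no published answer to these questions. The obstacle is familiar from the Floquet theory of periodic parabolic equations, which formally corresponds to reproduction at a single age; see \cite[Section~9]{Kuchment}. There are even smooth parabolic systems without any Floquet multiplier \cite{KZ}.

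We answer all three questions for almost every death rate.

\subsection*{Assumptions and Notations}

Let $\Om\subset\R^n$, $n\ge1$, be a bounded connected open set with smooth boundary. Let $0<a_0<a_m<\infty$ and $J:=[0,a_m]$. We assume that the rates are real-valued with
\begin{equation}\label{A1}
\begin{gathered}
d,m\in C^\infty(J\times\bar\Om)\,,\qquad d>0\,,\\
b=0\ \text{ on }[0,a_0)\times\bar\Om\,,\qquad 0\le b\in C^\infty([a_0,a_m]\times\bar\Om)\,.
\end{gathered}
\end{equation}
Thus $a_0$ is an age of maturation, which may be arbitrarily small. For some statements we also require
\begin{equation}\label{A2}
b>0\ \text{ on }[a_0,a_m]\times\bar\Om\,.
\end{equation}
We use the complex spaces $E_0:=L_2(\Om)$ and $\E_0:=L_1(J,E_0)$. Unlabeled norms are those of $E_0$ or operator norms. Let $\Pi(a,\sigma)$ be the evolution operator on $E_0$ generated by $A(a):=\dv(d(a,\cdot)\nabla)-m(a,\cdot)$ with Neumann conditions. For $\lambda\in\C$ set
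$$
\kappa=\kappa(\lambda):=\max\{0,-\re\lambda\}\,,\qquad \Pi_\lambda(a,\sigma):=e^{-\lambda(a-\sigma)}\Pi(a,\sigma)\,,
$$
$$
Q_\lambda:=\int_0^{a_m}b(a)\Pi_\lambda(a,0)\,\rd a\,,\qquad
H_\lambda\phi:=\int_0^{a_m}b(a)\int_0^a\Pi_\lambda(a,\sigma)\phi(\sigma)\,\rd\sigma\,\rd a\,.
$$
By \cite[Theorem~1.2, Proposition~3.3]{Walker}, the generator of $(\mS(t))_{t\ge0}$ on $\E_0$ satisfies
\begin{equation}\label{inv}
\big[(\lambda-\A)^{-1}\phi\big](a)=\int_0^a\Pi_\lambda(a,\sigma)\phi(\sigma)\,\rd\sigma+\Pi_\lambda(a,0)(1-Q_\lambda)^{-1}H_\lambda\phi
\end{equation}
for large real $\lambda$. This formula is obtained by Laplace transform and does not need \eqref{A2}. Integrals with respect to $\rd\lambda$ are area integrals.

To give a meaning to ``almost every'', fix $\varphi\in C^\infty(\R^{1+n})$ supported in the unit ball with $0\le\varphi\le1=\varphi(0)$. For each integer $l\ge1$ choose a maximal $2^{-l}$-separated subset of $J\times\bar\Om$. To each of its points $\xi'$ we attach the function
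$$
J\times\bar\Om\ni\xi\mapsto e^{-l^{3/2}}\varphi\big(2^l(\xi-\xi')\big)\,,
$$
called a bump of generation $l$. Enumerate all bumps as $W_1,W_2,\dots$. There are $O(2^{(n+1)l})$ bumps of generation $l$, so $\sum_i\|W_i\|_{C^p}<\infty$ for every $p$. Let $\omega_1,\omega_2,\dots$ be independent and uniformly distributed in $[0,1]$, and write $\mathbf E$ for the expectation. \emph{From now on the death rate in \eqref{P} is}
\begin{equation}\label{mo}
m_\omega:=m+\sum_i\omega_iW_i\,,
\end{equation}
where $m$ is arbitrary. The law of the perturbation does not depend on $d$, $m$, or $b$, as in the notion of prevalence \cite{HSY}, and its support contains $0$. An almost sure property can therefore be achieved by a nonnegative change of $m$ that is arbitrarily small in $C^\infty$.

\subsection*{The Lotka Series}

We list the eigenvalues $\lambda_k$ of $\A$ in order of non-increasing real part and denote their spectral projections by $P_k$.

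\begin{thm}\label{T1}
Suppose \eqref{A1}. The following hold almost surely.\vspace{1mm}

{\bf (a)} The spectrum of $\A$ consists of algebraically simple eigenvalues. For every $t>2a_m$,
\begin{equation}\label{series}
\sum_k e^{t\re\lambda_k}\|P_k\|_{\ml(\E_0)}<\infty\qquad\text{and}\qquad \mS(t)=\sum_k e^{\lambda_kt}P_k\,.
\end{equation}

{\bf (b)} If \eqref{A2} holds, then the first series in \eqref{series} diverges for $t\le2a_m$.
\end{thm}

Neither a grouping of terms nor a summation method is needed in \eqref{series}. Two consequences are immediate. The first extends \cite[Theorem~1.5]{Walker} to all orders with a single constant. The second is an analogue of Henry's theorem on small solutions of delay equations \cite{Henry}.

\begin{cor}\label{C1}
Suppose \eqref{A1}. Almost surely, for each $t_0>2a_m$ there is $N\ge1$ such that
$$
\Big\|\mS(t)-\sum_{j<k}e^{\lambda_jt}P_j\Big\|_{\ml(\E_0)}\le Ne^{(t-t_0)\re\lambda_k}\qquad\text{for all $k$ and all $t\ge t_0$}\,,
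$$
and every solution that decays faster than all exponentials vanishes for $t\ge2a_m$.
\end{cor}

\subsection*{The Weyl Law}

With $v_n$ the volume of the unit ball in $\R^n$, define
$$
\theta(a):=4\pi^2\Big(v_n\int_\Om d(a,x)^{-n/2}\,\rd x\Big)^{-2/n}\,,\qquad \Theta(a):=\int_0^a\theta(\sigma)\,\rd\sigma\,,
$$
and
\begin{equation}\label{Cstar}
C_*:=\int_0^\infty\max_{a_0\le a\le a_m}\big(a-s^{2/n}\Theta(a)\big)^+\,\rd s\in(0,\infty)\,.
\end{equation}

\begin{thm}\label{T2}
Suppose \eqref{A1} and \eqref{A2}. Almost surely, for every bounded open set $\mathcal O\subset\C$ whose boundary has area zero,
$$
\lim_{L\to\infty}\frac{\#\{k\,;\,\lambda_k\in L\mathcal O\}}{L^{1+n/2}}=\frac{n(n+2)}{8\pi}\,C_*\int_{\mathcal O\cap\{\re\lambda<0\}}|\re\lambda|^{n/2-1}\,\rd\lambda\,.
$$
\end{thm}

If $d$ does not increase with age, the maximum in \eqref{Cstar} is attained at $a_m$, and
$$
C_*=\frac{2a_m}{n+2}\Big(\frac{a_m}{\Theta(a_m)}\Big)^{n/2}.
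$$
In general, earlier fertile ages contribute as well, and $C_*$ depends on the convex hull of $\Theta$ on $[a_0,a_m]$. We make no claim about the exceptional death rates in either theorem.

\subsection*{Outline}

Both theorems rest on one observation. If a resolvent is too large or a singular value too small, then unique continuation forces a determinant to be extremely sensitive to a local change of the death rate. For a holomorphic function of moderate growth, this can happen only for few parameter values.

Section~\ref{S2} contains the unique continuation estimate. It uses Dirichlet quotients as in \cite{BT} and the frequency method of Poon \cite{Poon} and Escauriaza, Fern\'andez, and Vessella \cite{EFV}. In Section~\ref{S3} we bound the resolvent and its residues. Theorems~\ref{T1} and~\ref{T2} are proved in Sections~\ref{S4} and~\ref{S5}, and two auxiliary lemmas in the Appendix.

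The use of random potentials and determinants to obtain Weyl laws for non-self-adjoint elliptic operators goes back to Hager, Sj\"ostrand, and Bordeaux Montrieux; see \cite{Sj,BMS}. That noise makes eigenvalues well conditioned is known for matrices with all entries perturbed \cite{BKMS}. For generic simplicity in the self-adjoint case see \cite{Uhl}.

\section{Unique Continuation}\label{S2}

Throughout, $\mu$ is a sufficiently large parameter. Constants $c,C>0$ may depend on the data and on ages fixed beforehand. Unless an $\omega$ has been fixed, they are independent of $\omega$, and they never depend on $\mu$ or $\lambda$. We write $s_1(T)\ge s_2(T)\ge\dots$ for singular values and $\partial_i:=\partial/\partial\omega_i$. Standard facts on singular values and determinants are taken from \cite{Simon}.

\subsection*{Preliminaries}

By \cite[Chapter~II]{Amann},
\begin{equation}\label{E1}
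\|\Pi(a,\sigma)\|+(a-\sigma)\|\partial_a\Pi(a,\sigma)\|\le C\,.
\end{equation}
The function $\Pi(\cdot,\sigma)g$ is smooth on $(\sigma,a_m]\times\bar\Om$. The $L_p$ and Schauder estimates \cite[Chapter~IV]{LSU}, applied with cut-offs in age, show that a solution of $\partial_au=A(a)u+f$ on $[\sigma,\sigma']$ satisfies
\begin{equation}\label{E2}
\|u\|_{C^1([\sigma+h,\sigma']\times\bar\Om)}\le Ch^{-C}\big(\|u(\sigma)\|+\|f\|_{C^1([\sigma,\sigma']\times\bar\Om)}\big)\,,\quad 0<h<1\,.
\end{equation}
Let $\varrho_j(a)$ be the Neumann eigenvalues of $-\dv(d(a,\cdot)\nabla)$. The classical Weyl law gives $\varrho_j(a)=(\theta(a)+o(1))j^{2/n}$, uniformly in $a$ by the min-max principle. The trace formula for the evolution of $N$-dimensional volumes \cite[Chapters~V, VI]{Temam} yields
\begin{equation}\label{E3}
\sum_{j\le N}\log s_j\big(\Pi(a,\sigma)\big)\le CN-\int_\sigma^a\sum_{j\le N}\varrho_j(s)\,\rd s\,,
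\end{equation}
and hence
\begin{equation}\label{E4}
s_j\big(\Pi(a,\sigma)\big)\le Ce^{-c(a-\sigma)j^{2/n}}\,.
\end{equation}
The last two estimates also hold uniformly for complex $\omega$ with $\sup_i|\omega_i|\le20$, which we call \emph{admissible}. For $\sigma<a$, the operator $\Pi(a,\sigma)$ is an entire trace class valued function of any finite set of coordinates, with
\begin{equation}\label{E5}
\partial_i\Pi(a,\sigma)=-\int_\sigma^a\Pi(a,s)W_i(s)\Pi(s,\sigma)\,\rd s\,.
\end{equation}
Unless stated otherwise, all $\omega_i$ lie in $[0,1]$. Then $A(a)$ is self-adjoint, so each statement on $\Pi(\cdot,\sigma)g$ has a counterpart for $\Pi(a,\cdot)^*g$ with age reversed.

Let $I_\mu$ be the set of indices of the bumps of generation $l=\lceil\sqrt\mu\log^2\mu\rceil$. Then
\begin{equation}\label{bumps}
\#I_\mu\le e^{\mu^{4/5}}\,,\qquad \int_{J\times\Om}W_i\ge e^{-\mu^{4/5}/4}\,,\quad i\in I_\mu\,.
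\end{equation}
Each ball of radius $2^{1-l}$ centered in $J\times\bar\Om$ contains the support of such a bump. Note that $2^{-l}=o(e^{-C\sqrt\mu\log\mu})$ for every $C$.

\subsection*{Lower Bounds on Small Balls}

\begin{lem}\label{L1}
Let $u=\Pi(\cdot,\sigma)g$ with $g\ne0$. Then $u(a)\ne0$ for all $a\ge\sigma$, and the function $\Lambda:=1+\|u\|^{-2}\int_\Om d\,|\nabla u|^2$ satisfies
$$
\Lambda'\le C\Lambda\,,\qquad \big|(\log\|u\|)'+\Lambda\big|\le C\qquad\text{for } a>\sigma\,.
$$
In particular, $\Pi(a,\sigma)$ is injective and has dense range.
\end{lem}

\begin{proof}
As long as $u\ne0$, the second estimate is the energy identity. The function $w:=\dv(d\nabla u)+(\Lambda-1)u$ is orthogonal to $u$, and therefore
$$
\Lambda'\|u\|^2=\int_\Om\partial_ad\,|\nabla u|^2-2\|w\|^2+2\re\langle m_\omega u,w\rangle\le C\Lambda\|u\|^2\,.
$$
The two estimates prevent $\|u\|$ from reaching zero. Density of the range follows by considering the adjoint.
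\end{proof}

\begin{prop}\label{P1}
Fix $\eta>0$. Let $u=\Pi(\cdot,\sigma)g$ satisfy $0<\|g\|\le e^\mu\|u(a')\|$ for some $a'\ge\sigma+\eta$. Then $\Lambda\le C\mu$ on $[\sigma+\eta,a_m]$, and the following hold for $a\in[\sigma+2\eta,a_m]$.\vspace{1mm}

{\bf (a)} $\|u(s)\|\le C\|u(a)\|$ for $s\in J$ with $|s-a|\le2/\mu$. On the set where $|s-a|\le1/\mu$, the $C^1$-norm of $u$ is at most $\mu^C\|u(a)\|$.\vspace{1mm}

{\bf (b)} For every ball $B$ of radius $r\le1/2$ centered in $\bar\Om$,
$$
\|1_B\,u(a)\|\ge r^{C\sqrt\mu}\,\|u(a)\|\,.
$$
\end{prop}

\begin{proof}
Lemma~\ref{L1} gives $\int_\sigma^{\sigma+\eta}\Lambda\le C\mu$. Thus $\Lambda\le C\mu$ at some age below $\sigma+\eta$, and then at all later ages. Together with \eqref{E2}, this implies {\bf (a)}.

For {\bf (b)}, extend $u$ to a fixed neighborhood $\Om'$ of $\bar\Om$ by even reflection in normal coordinates. In these coordinates the principal part of $A(a)$ has no mixed tangential-normal terms. The extension is therefore of class $C^{1,1}$ and satisfies
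$$
|\partial_au-\dv(D\nabla u)|\le C(|u|+|\nabla u|)
$$
with a Lipschitz continuous, symmetric, uniformly positive matrix $D$. Since $\Lambda\le C\mu$, we may normalize $u$ so that
$$
\|u(s)\|_{H^1(\Om')}\le1\,,\qquad\|u(s)\|\ge e^{-C\sqrt\mu}\,,\qquad s\in J':=[a-\eta\mu^{-1/2},a]\,.
$$
After a linear change of $x$ and a parabolic dilation by a fixed factor, Lemma~\ref{A:freq} applies around each point of $J'\times\bar\Om$. It provides constants $r_0,c_0\in(0,1/4)$ and $C_0,N_0\ge1$ such that, for $x\in\bar\Om$, $N\ge N_0$, and $[s-3c_0/N,s]\subset J'$,
\begin{equation}\label{step}
\|u(s-c_0/N)\|_{L_2(B_{2r_0}(x))}\ge e^{-N}\ \Longrightarrow\ \|u(s)\|_{L_2(B_r(x))}\ge r^{C_0N}\ \text{ for } r\le r_0\,.
\end{equation}

Any two points of $\bar\Om$ can be joined by a chain $x_0,\dots,x_p$ in $\bar\Om$ with steps of length at most $r_0$, where $p$ is fixed. Put
$$
N_1:=C'\sqrt\mu\,,\quad N_{k+1}:=C_0\log(1/r_0)N_k\,,\qquad t_p:=a\,,\quad t_{k-1}:=t_k-c_0/N_k\,.
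$$
If $C'$ is large, all intervals $[t_k-3c_0/N_k,t_k]$ lie in $J'$, and there is $x_0\in\bar\Om$ with $\|u(t_0)\|_{L_2(B_{r_0}(x_0))}\ge e^{-N_1}$. Join $x_0$ to the center $x_p$ of $B$. Since $B_{r_0}(x_{k-1})\subset B_{2r_0}(x_k)$, induction with \eqref{step} gives $\|u(t_k)\|_{L_2(B_r(x_k))}\ge r^{C_0N_k}$ for $r\le r_0$ and $1\le k\le p$. The reflection maps $B_r(x_p)\setminus\Om$ into $B_{3r}(x_p)$, so the case $k=p$ implies {\bf (b)}.
\end{proof}

\begin{cor}\label{C2}
Let $u$ and $a$ be as in Proposition~\ref{P1}, with $a\le a_m-\eta$. Let $\psi$ have $C^1$-norm at most $\mu^C\|\psi(a)\|$ on $[a-\mu^{-2},a+\mu^{-2}]\times\bar\Om$. Then there is $i\in I_\mu$ such that $W_i$ is supported in this set and
$$
\Big|\int W_i\,u\,\bar\psi\Big|\ge e^{-\mu^{4/5}}\|u(a)\|\,\|\psi(a)\|\,.
$$
\end{cor}

\begin{proof}
We have $|\psi(a,\cdot)|\ge c\|\psi(a)\|$ on a ball of radius $\mu^{-C}$ around a maximum point. By Proposition~\ref{P1}, this ball contains a point $x$ with $|u(a,x)|\ge e^{-C\sqrt\mu\log\mu}\|u(a)\|$. Choose $W_i$ supported within distance $2^{1-l}$ of $(a,x)$. On its support, $u\bar\psi$ is constant up to a factor $1+o(1)$. Now use \eqref{bumps}.
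\end{proof}

\section{The Characteristic Determinant}\label{S3}

Fix $a_*\in(0,a_0)$ and set
$$
U_1:=\Pi(a_*,0)\,,\quad U_2:=\Pi(a_0,a_*)\,,\quad U:=U_2U_1\,,\quad K_\lambda:=\int_{a_0}^{a_m}e^{-\lambda a}b(a)\Pi(a,a_0)\,\rd a\,.
$$
Then $Q_\lambda=K_\lambda U$ and $\|K_\lambda\|\le Ce^{a_m\kappa}$. We introduce
$$
\cD(\lambda,\omega):=\det(1-Q_\lambda)\,,\qquad R_\lambda:=(1-Q_\lambda)^{-1}K_\lambda\,,\qquad\Gamma(\lambda):=\|U_1R_\lambda U_2\|\,.
$$
In this section $\lambda_k$ denotes the zeros of $\cD(\cdot,\omega)$. They are identified with the eigenvalues of $\A$ in Section~\ref{S4}.

\begin{prop}\label{P2}
Almost surely, each $\lambda_k$ is a simple zero of $\cD$ and a simple pole of $R_\lambda$. Let $R_k$ be the residue and $\Gamma_k:=\|U_1R_kU_2\|$. Then, for all $\lambda_*\in\C$,
\begin{equation}\label{moment}
\mathbf E\int_{|\lambda-\lambda_*|<1}\Gamma(\lambda)^{1/2}\,\rd\lambda+\mathbf E\sum_{|\lambda_k-\lambda_*|<1}\Gamma_k\le\exp\big(C(1+\kappa(\lambda_*))^{4/5}\big)\,.
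\end{equation}
\end{prop}

Let $I_\mu^0$ be the set of $i\in I_\mu$ for which $W_i$ is supported in $(0,a_0)\times\bar\Om$. These coordinates do not affect $K_\lambda$. For $R\in\ml(E_0)$ and $i,j\in I_\mu^0$ put
$$
\alpha_i(R):=\tr(R\,\partial_iU)\,,\quad \beta_{ij}(R):=\tr(R\,\partial_iU\,R\,\partial_jU)\,,\quad\gamma_{ij}(R):=\tr(R\,\partial_i\partial_jU)\,.
$$
Since $\partial_jR_\lambda=R_\lambda(\partial_jU)R_\lambda$, we have, wherever $\cD\ne0$,
\begin{equation}\label{logD}
\partial_i\log\cD=-\alpha_i(R_\lambda)\,,\qquad\partial_i\partial_j\log\cD=-\beta_{ij}(R_\lambda)-\gamma_{ij}(R_\lambda)\,.
\end{equation}
The next lemma shows that these traces detect the size of $R_\lambda$ and of its residues.

\begin{lem}\label{L2}
Let $\ve\in\{0,1\}$, and let $K,R\in\ml(E_0)$ satisfy
$$
\|K\|\le e^\mu\,,\qquad R=K(UR+\ve)=(RU+\ve)K\,,\qquad\Gamma:=\|U_1RU_2\|>\ve e^{\mu^{4/5}}\,.
$$
Then there are $i,j\in I_\mu^0$ with the following properties.\vspace{1mm}

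{\bf (a)} $|\beta_{ij}|\ge e^{-\mu^{4/5}}\Gamma^2$ and $|\gamma_{ij}|\le\mu^C\Gamma$.\vspace{1mm}

{\bf (b)} If $|\alpha_i\alpha_j|\ge|\beta_{ij}|$, then $|\beta_{ii}|>\frac12|\alpha_i|^2$ or $|\beta_{jj}|>\frac12|\alpha_j|^2$.
\end{lem}

\begin{proof}
For $a,\sigma\in(0,a_0)$, the operator $G(a,\sigma):=\Pi(a,0)R\,\Pi(a_0,\sigma)$ has a smooth kernel $G(\xi,\zeta)$, where $\xi=(a,x)$ and $\zeta=(\sigma,y)$. By \eqref{E5} and cyclicity of the trace,
\begin{equation}\label{kern}
\alpha_i=-\int G(\xi,\xi)W_i(\xi)\,\rd\xi\,,\qquad\beta_{ij}=\iint G(\xi,\zeta)G(\zeta,\xi)W_i(\xi)W_j(\zeta)\,\rd\xi\,\rd\zeta\,.
\end{equation}

{\bf (i)} Let $h:=1/\mu$, $\|g\|\le1$, and $u:=G(\cdot,\sigma)g$. The first equation for $R$ gives $u(0)=K(u(a_0)+\ve\Pi(a_0,\sigma)g)$. If $\|u(a')\|>\ve$ for some $a'\in\{a_*-h,a_*\}$, then $\|u(0)\|\le Ce^\mu\|u(a')\|$, and Proposition~\ref{P1} applies with $2\mu$ in place of $\mu$. In every case, therefore,
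$$
\|u(a_*-h)\|\le\ve+C\|u(a_*)\|\,,\qquad\|u(a_*)\|\le\ve+r^{-C\sqrt\mu}\|1_Bu(a_*)\|\,.
$$
The second equation for $R$ gives the same estimates for $G(a,\cdot)^*g$, with $a_*+h$ in place of $a_*-h$. Applying them first to $G$ and then to $G^*$, we obtain
\begin{equation}\label{two}
\|G(a_*-h,a_*+h)\|\le C\Gamma\,,\qquad\Gamma\le r^{-C\sqrt\mu}\big(\ve+\|1_BG(a_*,a_*)1_{B'}\|\big)
\end{equation}
for all balls $B,B'$ of radius $r\le1/2$ centered in $\bar\Om$.

{\bf (ii)} For $|a-a_*|,|\sigma-a_*|\le h/2$ write
$$
G(a,\sigma)=\Pi(a,a_*-h)\,G(a_*-h,a_*+h)\,\Pi(a_*+h,\sigma)\,.
$$
By \eqref{two} and \eqref{E2}, used in each variable, the kernel has $C^1$-norm at most $\mu^C\Gamma$ for these ages. By \eqref{E4}, the trace norm of $G(a,\sigma)$ obeys the same bound. Differentiating \eqref{E5} shows that $\gamma_{ij}$ is the sum of
$$
\iint_{\sigma<a}\tr\big(G(\sigma,a)W_i(a)\Pi(a,\sigma)W_j(\sigma)\big)\,\rd\sigma\,\rd a
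$$
and the same term with $i$ and $j$ exchanged. Hence $|\gamma_{ij}|\le\mu^C\Gamma$ if both bumps are supported in this range of ages.

{\bf (iii)} The kernel of $G(a_*,a_*)$ has modulus at least $\Gamma/|\Om|$ somewhere. By {\bf (ii)}, its modulus is at least $c\Gamma$ on a product $B'\times B$ of balls of radius $r=\mu^{-C}$. We apply \eqref{two} to the transposed product $B\times B'$. The term $\ve$ can be absorbed because $\Gamma>\ve e^{\mu^{4/5}}$. This yields $\xi_0,\zeta_0\in\{a_*\}\times\bar\Om$ with
$$
|G(\xi_0,\zeta_0)|\ge\delta\,,\qquad|G(\zeta_0,\xi_0)|\ge\delta\,,\qquad\delta:=e^{-C\sqrt\mu\log\mu}\,\Gamma\,.
$$
Choose $W_i$ and $W_j$ supported within distance $2^{1-l}$ of $\xi_0$ and $\zeta_0$, and denote their integrals by $w_i$ and $w_j$. On any product of two of these supports, $G$ oscillates by at most $\delta/100$. Thus \eqref{kern} gives $|\beta_{ij}|\ge\frac12\delta^2w_iw_j$, and {\bf (a)} follows from \eqref{bumps}.

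In the situation of {\bf (b)} we may assume that $|\alpha_i|/w_i\ge\delta/2$. Then $|G+\alpha_i/w_i|\le|\alpha_i|/(50w_i)$ on $\operatorname{supp}W_i\times\operatorname{supp}W_i$, whence $|\beta_{ii}-\alpha_i^2|<\frac12|\alpha_i|^2$.
\end{proof}

\subsection*{Proof of Proposition~\ref{P2}}

Let $\mu:=C'(1+\kappa(\lambda_*))$, with $C'$ so large that Lemma~\ref{L2} is applicable and $\|K_\lambda\|\le e^\mu$ for $|\lambda-\lambda_*|\le4$.\vspace{1mm}

{\bf (i)} \emph{Polynomial bounds.} Let $\omega$ be admissible. By \eqref{E4},
$$
\log|\cD(\lambda,\omega)|\le\sum_j\log\big(1+\|K_\lambda\|s_j(U)\big)\le C(1+\kappa)^{1+n/2}\,.
$$
Moreover, $|\cD|\ge1/2$ on a fixed right half-plane, since $K_\lambda\to0$ as $\re\lambda\to\infty$. We use Jensen's formula and the sub-mean value inequality on a disc of radius $C\mu$ centered in that half-plane. They show that $\cD(\cdot,\omega)$ has at most $\mu^C$ zeros with $|\lambda-\lambda_*|<4$, and that $\big|\log|\cD(\cdot,\omega)|\big|$ has integral at most $\mu^C$ over this set.

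Now let $\sup_i|\omega_i|\le1$, let $v$ be a coordinate vector or the sum of two different ones, and set $f(\lambda,z):=\cD(\lambda,\omega+zv)$. We conclude that
\begin{equation}\label{Nl}
\int_{|\lambda-\lambda_*|<4}N(\lambda)\,\rd\lambda\le\mu^C\,,\qquad N(\lambda):=1+\log\max_{|z|\le16}\frac{|f(\lambda,z)|}{|f(\lambda,0)|}\,.
\end{equation}
The function $f(\lambda,\cdot)$ has at most $2N(\lambda)$ zeros $z_p$ in $|z|\le8$. By Landau's lemma \cite[\S3.9]{Titchmarsh}, $\partial_z\log f-\sum_p(z-z_p)^{-1}$ is bounded by $CN(\lambda)$ for $|z|\le4$. Cauchy's estimate and the integrability of $|z-z_p|^{-1/2}$ on $[0,1]$ give
\begin{equation}\label{Landau}
\int_0^1|\partial_z^2\log f(\lambda,z)|^{1/4}\,\rd z\le CN(\lambda)\,.
\end{equation}

{\bf (ii)} \emph{The resolvent.} For $i\ne j$ write $2\partial_i\partial_j=(\partial_i+\partial_j)^2-\partial_i^2-\partial_j^2$. For the first term, cover the unit square by the segments $(\omega_i,\omega_j)=(z,z+w)$ with $z\in[0,1]$ and $|w|\le1$. Then \eqref{Nl}, \eqref{Landau}, and Fubini's theorem yield, for all $i$ and $j$,
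$$
\mathbf E\int_{|\lambda-\lambda_*|<1}|\partial_i\partial_j\log\cD|^{1/4}\,\rd\lambda\le\mu^C\,.
$$
On the other hand, \eqref{logD} and Lemma~\ref{L2} with $\ve=1$ imply
$$
\Gamma(\lambda)\le e^{2\mu^{4/5}}\Big(1+\max_{i,j\in I_\mu^0}|\partial_i\partial_j\log\cD|^{1/2}\Big)\,.
$$
In view of \eqref{bumps}, this bounds the first term in \eqref{moment}.\vspace{1mm}

{\bf (iii)} \emph{Simplicity.} Fix the coordinates outside $I_\mu^0$ and denote the remaining ones by $z$. By the Weierstrass preparation theorem, the zeros of $\cD$ are locally holomorphic in $z$ and have locally constant multiplicity, except for $z$ in countably many proper local analytic sets. These sets meet the real cube in a null set.

Take $z$ outside this null set and a zero $\lambda_k$ of multiplicity $p$ with $|\lambda_k-\lambda_*|\le1$. As $\lambda\to\lambda_k$,
$$
\partial_i\log\cD=-\frac{p\,\partial_i\lambda_k}{\lambda-\lambda_k}+O(1)\,,\qquad\partial_i\partial_j\log\cD=-\frac{p\,\partial_i\lambda_k\,\partial_j\lambda_k}{(\lambda-\lambda_k)^2}+O\big(|\lambda-\lambda_k|^{-1}\big)\,.
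$$
Since $(1-Q_\lambda)^{-1}=1+R_\lambda U$, the function $R_\lambda$ has a pole at $\lambda_k$, say of order $q\ge1$ with leading coefficient $R_k\ne0$. By Lemma~\ref{L1}, $U_1R_kU_2\ne0$. So Lemma~\ref{L2} applies to $R_k$ and $K_{\lambda_k}$ with $\ve=0$. For the indices it provides, $\beta_{ij}(R_k)\neq0$, and \eqref{logD} shows that $\partial_i\partial_j\log\cD$ has a pole of order exactly $2q$. Hence $q=1$. Comparing coefficients in \eqref{logD} now gives
\begin{equation}\label{coef}
\alpha_i(R_k)=p\,\partial_i\lambda_k\,,\qquad\beta_{ij}(R_k)=p\,\partial_i\lambda_k\,\partial_j\lambda_k\qquad\text{for all } i,j\in I_\mu^0\,.
\end{equation}
Thus $\alpha_i\alpha_j=p\beta_{ij}$ for all $i,j$, and Lemma~\ref{L2}~{\bf (b)} forces $p=1$.

The set of $\omega$ for which there is a multiple zero with $|\lambda-\lambda_*|\le1$ is closed, and we have shown that its sections are null sets. So it is a null set. Countably many such discs cover $\C$. At a simple zero, the preceding argument applies by the implicit function theorem, so that $q=1$ and \eqref{coef} hold there.\vspace{1mm}

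{\bf (iv)} \emph{The residues.} Lemma~\ref{L2}~{\bf (a)} and \eqref{coef} give
$$
\Gamma_k\le e^{\mu^{4/5}}\sum_{i\in I_\mu^0}|\partial_i\lambda_k|\,,\qquad|\lambda_k-\lambda_*|<1\,.
$$
By {\bf (i)}, Lemma~\ref{A:length} applies with $N=\mu^C$ to $\cD$ as a function of $(\lambda-\lambda_*,\omega_i)$, whatever the other coordinates are. Hence $\mathbf E\sum_{|\lambda_k-\lambda_*|<1}|\partial_i\lambda_k|\le\mu^C$. Summing over $i$ and using \eqref{bumps} completes the proof.\qed

\section{The Lotka Series: Proofs of Theorem~\ref{T1} and Corollary~\ref{C1}}\label{S4}

\subsection*{Proof of Theorem~\ref{T1}~(a)}

{\bf (i)} \emph{The spectrum.} The right-hand side of \eqref{inv} is holomorphic on the connected set $\{\cD\ne0\}$. Resolvents blow up at the boundary of the spectrum, so this set lies in the resolvent set, and \eqref{inv} holds on it. Conversely, a zero $\lambda_k$ of $\cD$ is an eigenvalue of $\A$ with eigenfunction $\Pi_{\lambda_k}(\cdot,0)w$, where $0\ne w=Q_{\lambda_k}w$.

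By Proposition~\ref{P2}, almost surely each $\lambda_k$ is a simple pole of $(1-Q_\lambda)^{-1}$ with residue $X_k=R_kU$. The range of $X_k$ lies in $\ker(1-Q_{\lambda_k})$, which is one-dimensional because the zero of $\cD$ is simple. Therefore
\begin{equation}\label{Pk}
P_k=\Pi_{\lambda_k}(\cdot,0)X_kH_{\lambda_k}
\end{equation}
has rank one, and $\lambda_k$ is algebraically simple.\vspace{1mm}

{\bf (ii)} \emph{Estimates.} Consider $\int_\sigma^{a_m}b(a)\Pi_\lambda(a,\sigma)\,\rd a$ for $|\lambda|\ge1$. The ages $a<\sigma+1/|\lambda|$ contribute $O(1/|\lambda|)$. On the remaining ages $a\ge a_0$ we integrate by parts and use \eqref{E1}. This gives
\begin{equation}\label{H}
\|Q_\lambda\|+\|H_\lambda\|\le Ce^{a_m\kappa}\,\frac{\log(2+|\lambda|)}{1+|\lambda|}\,,\qquad\lambda\in\C\,.
\end{equation}
Write $\kappa_k:=\kappa(\lambda_k)$. Since $\|Q_{\lambda_k}\|\ge1$, we have
\begin{equation}\label{region}
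\re\lambda_k\le C\,,\qquad\log(2+|\lambda_k|)\le C(1+\kappa_k)\,.
\end{equation}
The operator $X:=(1-Q_\lambda)^{-1}$ satisfies $U_1X=(1+U_1R_\lambda U_2)U_1$ and $X=1+K_\lambda U_2U_1X$. We use the first identity for $a\ge a_*$ and both for $a<a_*$ to get
$$
\|\Pi_\lambda(a,0)X\|\le Ce^{(a_m+a_*)\kappa}(1+\Gamma(\lambda))\,,\quad a\in J\,.
$$
Taking residues in the two identities gives the same bound for $X_k$, with $\Gamma_k$ in place of $1+\Gamma(\lambda)$. With $t_*:=2a_m+a_*$ we obtain
\begin{equation}\label{bounds}
\|(\lambda-\A)^{-1}\|\le Ce^{t_*\kappa}\big(1+\Gamma(\lambda)\big)\,,\qquad\|P_k\|\le Ce^{t_*\kappa_k}\,\frac{1+\kappa_k}{1+|\lambda_k|}\,\Gamma_k\,.
\end{equation}

{\bf (iii)} \emph{Convergence.} Fix $t>t_*$. Cover the region \eqref{region} by unit discs centered at points $-p+\mathrm iq$ with integers $p,q$. For fixed $p$, the sum of $(1+|q|)^{-1}$ over the relevant $q$ is at most $C(1+|p|)$. So \eqref{moment} and \eqref{bounds} yield
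$$
\mathbf E\sum_ke^{t\re\lambda_k}\|P_k\|\le C\sum_{p\ge0}(1+p)^2\exp\big(-(t-t_*)p+C(1+p)^{4/5}\big)<\infty\,.
$$
Likewise, \eqref{moment} shows that almost surely
\begin{equation}\label{weighted}
\int_\C\big(e^{-(t-t_*)\kappa}\,\Gamma(\lambda)\big)^{1/2}(1+|\lambda|)^{-3}\,\rd\lambda<\infty\,.
\end{equation}

{\bf (iv)} \emph{Identification of the sum.} Fix $\omega$ for which the series converges and \eqref{weighted} holds. Since $P_k\mS(t)=e^{\lambda_kt}P_k$, the function
$$
F(\lambda):=(\lambda-\A)^{-1}\mS(t)-\sum_k\frac{e^{\lambda_kt}P_k}{\lambda-\lambda_k}
$$
is entire. Its first term has norm at most $C(1+e^{-(t-t_*)\kappa}\Gamma(\lambda))$. For $\re\lambda\ge0$ this is \eqref{bounds}. For $\re\lambda<0$ it follows from \eqref{bounds} and
$$
(\lambda-\A)^{-1}\mS(t)=e^{\lambda t}(\lambda-\A)^{-1}-\int_0^te^{\lambda(t-s)}\mS(s)\,\rd s\,.
$$
The norm of the second term has uniformly bounded integrals over unit discs. As $\|F\|^{1/2}$ is subharmonic, \eqref{weighted} implies $\|F(\lambda)\|^{1/2}\le C(1+|\lambda|)^3$. Thus $F$ is a polynomial. It tends to zero as $\lambda\to+\infty$, so $F\equiv0$. Multiplying by $\lambda$ and letting $\lambda\to+\infty$ gives $\mS(t)=\sum_ke^{\lambda_kt}P_k$.

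Finally, take sequences $a_*\downarrow0$ and $t\downarrow2a_m$ with $t>2a_m+a_*$. If \eqref{series} holds at one time, it holds at all later times by the semigroup property.\qed

\subsection*{Proof of Theorem~\ref{T1}~(b)}

The operator $T:=b(a_m)\Pi(a_m,0)$ has a continuous positive kernel. By the Krein-Rutman theorem, its spectral radius $r>0$ is an algebraically simple eigenvalue. Let $w$ be a unit eigenvector. Integration by parts gives, in trace norm,
$$
Q_\lambda=-\lambda^{-1}e^{-\lambda a_m}\big(T+O(1/\kappa)\big)\quad\text{as }\kappa\to\infty\,.
$$
For large integers $p$ define $\zeta_p$ by $a_m\zeta_p=\mathrm i(2\pi p+\pi/2)-\log(2\pi p/(a_mr))$. Then $Q_{\zeta_p+z}\to e^{-za_m}T/r$ as $p\to\infty$, locally uniformly in $z$. By Hurwitz's theorem, $\cD$ has a simple zero $\lambda_k=\zeta_p+o(1)$ with $k=k(p)$. Integration over a small circle shows that $X_kw\to w/a_m$.

Apply \eqref{Pk} to $\phi=\ve^{-1}1_{(0,\ve)}w$ and let $\ve\to0$. Since $H_{\lambda_k}\phi\to Q_{\lambda_k}w$ and $X_kQ_{\lambda_k}=X_k$, we find
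$$
\|P_k\|\ge\int_0^{a_m}e^{\kappa_ka}\|\Pi(a,0)X_kw\|\,\rd a\ge c\,e^{\kappa_ka_m}/\kappa_k\,.
$$
Here $e^{\kappa_ka_m}$ is comparable to $p$. For $t\le2a_m$ it follows that $e^{-t\kappa_k}\|P_k\|\ge c/(p\log p)$, which is not summable.\qed

\subsection*{Proof of Corollary~\ref{C1}}

Take $N:=1+\sum_je^{t_0\re\lambda_j}\|P_j\|$. If $\mS(t)\phi$ decays faster than all exponentials, then so does $P_k\mS(t)\phi=e^{\lambda_kt}P_k\phi$. Hence $P_k\phi=0$ for all $k$, and \eqref{series} together with strong continuity gives the claim.\qed

\section{The Weyl Law: Proof of Theorem~\ref{T2}}\label{S5}

Suppose \eqref{A1} and \eqref{A2}, and take $a_*$ rational. We show that $\log|\cD|$ behaves like $\Phi(\lambda):=C_*\kappa(\lambda)^{1+n/2}$. Comparing the sum with an integral gives
\begin{equation}\label{Riemann}
\sum_{j\ge1}\max_{a_0\le a\le a_m}\big(\kappa a-\Theta(a)j^{2/n}\big)^+=\Phi(\lambda)+O(\kappa)\,.
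\end{equation}

\subsection*{The Upper Bound}

\begin{lem}\label{L3}
For fixed $\rho>0$ we have $\log|\cD(\lambda,\omega)|\le\Phi(\lambda)+o(L^{1+n/2})$ as $L\to\infty$, uniformly for $|\lambda|\le\rho L$.
\end{lem}

\begin{proof}
Write $T\prec(x_j)$ if $\sum_{j\le N}\log s_j(T)\le\sum_{j\le N}x_j$ for all $N$. Suppose $T\prec(x_j)$. If $S\prec(y_j)$, then $ST\prec(x_j+y_j)$ by Horn's inequality. If $\|B\|\le e^y$, then $B+T\prec(\log2+\max\{y,x_j\})$. Indeed, $s_j(B+T)\le e^y+s_j(T)$, and
$$
\sum_{j\le N}\max\{y,\log s_j(T)\}=\max_{0\le k\le N}\Big((N-k)y+\sum_{j\le k}\log s_j(T)\Big)\le\sum_{j\le N}\max\{y,x_j\}\,.
$$

Let $\ve\in(0,1)$, and let $a_0=\sigma_0<\dots<\sigma_q=a_m$ be a partition of mesh at most $\ve$. By \eqref{E3},
$$
\Pi(a,\sigma)\prec\big(C_\ve-(1-\ve)(\Theta(a)-\Theta(\sigma))j^{2/n}\big)\,.
$$
The operators $T_p:=\int_{\sigma_p}^{a_m}e^{-\lambda a}b(a)\Pi(a,\sigma_p)\,\rd a$ satisfy $T_q=0$ and $T_p=B_p+T_{p+1}\Pi(\sigma_{p+1},\sigma_p)$ with $\|B_p\|\le Ce^{\kappa(\sigma_p+\ve)}$. Backward induction on $p$ gives
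$$
Q_\lambda=T_0U\prec(x_j)\,,\qquad x_j:=C_\ve+\ve\kappa+\max_p\big(\kappa\sigma_p-(1-\ve)\Theta(\sigma_p)j^{2/n}\big)\,.
$$
Together with \eqref{E4}, this yields
$$
\log|\cD|\le\sum_j\log^+s_j(Q_\lambda)+CL^{n/2}\le\sum_jx_j^++CL^{n/2}\,.
$$
Divide by $L^{1+n/2}$ and compare with an integral as in \eqref{Riemann}. Then let $L\to\infty$ and finally $\ve\to0$.
\end{proof}

\subsection*{Lower Bounds for Singular Values}

\begin{lem}\label{L4}
Let $T=T(\omega)$ be continuous in admissible $\omega$ and holomorphic in each coordinate, with $s_j(T)\le e^{\mu-cj^{2/n}}$. Outside an event of probability at most $e^{-\mu^{3/4}}$, the following holds. For each $N\ge1$ there are closed subspaces $V,V'\subset E_0$ of codimension less than $N$ such that
$$
|\langle(\partial_iT)g,h\rangle|\le e^{5\mu^{4/5}}\big(s_N(T)+e^{-\mu}\big)
$$
for all $i\in I_\mu$ and all unit vectors $g\in V$, $h\in V'$.
\end{lem}

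\begin{proof}
For integers $|k|\le\mu+2$ set
$$
v_k:=\sum_j\log^+s_j(e^{-k}T)=\max_{N\ge0}\log\big\|{\wedge^N}(e^{-k}T)\big\|\,.
$$
As a function of one coordinate $\omega_i$, this is continuous and subharmonic with values in $[0,\mu^C]$. On the disc of radius $4$, its Riesz measure $\mathsf n$ thus has mass at most $\mu^C$. The harmonic part of the corresponding Riesz decomposition has gradient at most $\mu^C$ on the disc of radius $2$. With $\delta:=e^{-4\mu^{4/5}}$ and $\log(1+y)\le\sqrt y$ we get, for $x\in[0,1]$,
$$
\max_{|z-x|\le\delta}v_k(z)-v_k(x)\le\mu^C\delta+\int\Big(\frac{\delta}{|x-\zeta|}\Big)^{1/2}\rd\mathsf n(\zeta)\,.
$$
The integral of the right-hand side over $x\in[0,1]$ is at most $\mu^C\sqrt\delta$. By Markov's inequality and \eqref{bumps}, outside an event of the stated probability the left-hand side is at most $1$ for all $k$ and all $i\in I_\mu$.

Fix such an $\omega$ and choose $k$ with $e^{k-1}\le s_N(T)+e^{-\mu}\le e^k$. There are $N'<N$ singular values exceeding $e^k$. Let $V$ and $V'$ be the orthogonal complements of the corresponding right and left singular vectors. Append $g$ and $h$ to these two orthonormal systems, and keep the systems fixed while $\omega_i$ varies. Let $f_1$ be the determinant of the resulting matrix of $e^{-k}T$, and let $f_0$ be its leading minor of order $N'$. Both are bounded in modulus by $e^{v_k}$. At the given $\omega$, the matrix is diagonal, $f_0=e^{v_k}$, and the last entry $y$ satisfies $|y|\le1$. Hence, at this point,
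$$
\partial_if_1=y\,\partial_if_0+f_0\,e^{-k}\langle(\partial_iT)g,h\rangle\,.
$$
Cauchy's estimate on the disc of radius $\delta$ gives $|\langle(\partial_iT)g,h\rangle|\le2e^{k+1}/\delta$.
\end{proof}

Note that for each compact operator $S$, a subspace of codimension less than $N$ contains a unit vector $g$ with $\|Sg\|\ge s_N(S)$.

\begin{lem}\label{L5}
Almost surely, for all rational $\sigma<a$ in $J$,
$$
\vartheta(\sigma,a):=\limsup_{N\to\infty}\big(-N^{-2/n}\log s_N(\Pi(a,\sigma))\big)\le\Theta(a)-\Theta(\sigma)\,.
$$
\end{lem}

\begin{proof}
On the span of the first $N$ eigenfunctions of $-\dv(d(\sigma,\cdot)\nabla)$ we have $\Lambda(\sigma)\le1+\varrho_N(\sigma)$. So Lemma~\ref{L1} gives, for every $\omega$,
\begin{equation}\label{crude}
s_N(\Pi(a,\sigma))\ge e^{-CN^{2/n}}\,,\qquad\vartheta(\sigma,a)\le(a-\sigma)e^{C(a-\sigma)}\theta(\sigma)\,.
\end{equation}
By passing to fine partitions, it suffices to show that almost surely $\vartheta(\sigma,a)\le\vartheta(\sigma,s)+\vartheta(s,a)$ for given rational $\sigma<s<a$.

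Apply Lemma~\ref{L4} to $T=\Pi(a,\sigma)$ with $\mu=C'N^{2/n}$, where $C'$ is so large that the first bound in \eqref{crude} is at least $e^{-\mu/3}$. By the Borel-Cantelli lemma, its conclusion holds almost surely for all large $N$. Choose unit vectors $g\in V$ and $h\in V'$ such that $u:=\Pi(\cdot,\sigma)g$ and $\psi:=\Pi(a,\cdot)^*h$ satisfy
$$
\|u(s)\|\ge s_N(\Pi(s,\sigma))\,,\qquad\|\psi(s)\|\ge s_N(\Pi(a,s))\,.
$$
Proposition~\ref{P1} applies to both functions. By \eqref{E5}, $\langle(\partial_iT)g,h\rangle=-\int W_iu\bar\psi$ for bumps supported near age $s$. Corollary~\ref{C2} therefore gives
$$
s_N(\Pi(a,s))\,s_N(\Pi(s,\sigma))\le e^{6\mu^{4/5}}\big(s_N(\Pi(a,\sigma))+e^{-\mu}\big)\,.
$$
The left-hand side is at least $e^{-2\mu/3}$, so the term $e^{-\mu}$ can be absorbed, and the claim follows.
\end{proof}

We now consider $M_\lambda:=U_1K_\lambda U_2$. It satisfies
\begin{equation}\label{M}
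\det(1-M_\lambda)=\cD\,,\qquad(1-M_\lambda)^{-1}=1+U_1R_\lambda U_2\,.
\end{equation}
Fix $\rho>0$ and let $|\lambda|\le\rho L$. Choose $C_\rho$ such that only indices $j\le C_\rho L^{n/2}$ contribute to \eqref{Riemann}. Put $\mu:=C'L$ with $C'\ge\rho$ so large that Lemma~\ref{L4} applies to $M_\lambda$, and that the first bound in \eqref{crude} is at least $e^{-\mu}$ for $N\le C_\rho L^{n/2}$.

\begin{lem}\label{L6}
Fix $a\in(a_0,a_m)$. If $\re\lambda\le0$ and the conclusion of Lemma~\ref{L4} holds for $M_\lambda$, then
$$
s_N(M_\lambda)+e^{-\mu}\ge e^{-7\mu^{4/5}}e^{\kappa a}\,s_N(\Pi(a,a_*))\,s_N(U_1)\,,\qquad N\le C_\rho L^{n/2}\,.
$$
\end{lem}

\begin{proof}
Choose unit vectors $g\in V$ and $h\in V'$ such that $u:=\Pi(\cdot,a_*)g$ and $z:=U_1^*h$ satisfy $\|u(a)\|\ge s_N(\Pi(a,a_*))$ and $\|z\|\ge s_N(U_1)$. Proposition~\ref{P1} applies to $u$, and its adjoint version gives $\|z\|_{C^1}\le\mu^C\|z\|$. For bumps supported in $(a_0,a_m)\times\bar\Om$, formula \eqref{E5} shows that $\langle(\partial_iM_\lambda)g,h\rangle=-\int W_iu\bar\psi$, where
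$$
\psi(s):=\int_s^{a_m}\Pi(\sigma,s)^*f(\sigma)\,\rd\sigma\,,\qquad f(\sigma):=e^{-\bar\lambda\sigma}b(\sigma)z\,.
$$
Thus $-\partial_s\psi=A(s)\psi+f$ and $\|\psi(s)\|\le e^{C\mu}\|z\|$.

By \eqref{A2} and the $C^1$-bound for $z$, there is a ball of radius $\mu^{-C}\le\mu^{-2}$ in $J\times\Om$, centered at age $a$, on which $|f-f_0|\le|f_0|/2$ for a constant $f_0$ with $|f_0|\ge ce^{\kappa a}\|z\|$. Testing the equation for $\psi$ with a cut-off function supported in this ball, we find an age $s$ with $|s-a|\le\mu^{-2}$ and
\begin{equation}\label{psi}
\|\psi(s)\|\ge\mu^{-C}e^{\kappa a}\|z\|\,.
\end{equation}
If $\|\psi(s')\|>2\|\psi(s)\|$ for some $|s'-s|\le2\mu^{-2}$, replace $s$ by $s'$ and repeat. The upper bound for $\psi$ stops this process after at most $C\mu$ steps. At the final age we have $|s-a|\le C/\mu$, so that $\|u(s)\|\ge c\|u(a)\|$, and \eqref{psi} still holds. By \eqref{E2}, the $C^1$-norm of $\psi$ on $[s-\mu^{-2},s+\mu^{-2}]\times\bar\Om$ is at most $\mu^C\|\psi(s)\|$. The claim now follows from Corollary~\ref{C2} at age $s$ and Lemma~\ref{L4}.
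\end{proof}

\subsection*{Proof of Theorem~\ref{T2}}

For large integers $L$, let $Z_L$ be the set of $|\lambda|\le\rho L$ for which $\cD=0$, or $\Gamma(\lambda)>e^{\mu^{5/6}}$, or the exceptional event of Lemma~\ref{L4} occurs for $M_\lambda$. By \eqref{moment}, the expected area of $Z_L$ is at most
$$
CL^2\big(e^{C\mu^{4/5}-\mu^{5/6}/2}+e^{-\mu^{3/4}}\big)\,,
$$
which is summable in $L$. So almost surely the area of $Z_L$ tends to zero for every integer $\rho$. Fix $\omega$ for which this and Lemma~\ref{L5} hold.

Let $|\lambda|\le\rho L$, $\lambda\notin Z_L$, and $Y:=(1-M_\lambda)^{-1}=1+YM_\lambda$. By \eqref{M}, $\|Y\|\le1+e^{\mu^{5/6}}$, and $|\cD|$ is the product of the eigenvalues of $|1-M_\lambda|$. By the min-max principle, the product of those above $1$ is at least $\prod_j\max\{1,s_j(M_\lambda)-1\}$. The reciprocals of those below $1$ are the singular values of $Y$ above $1$, and the $j$-th of them is at most $\min\{\|Y\|,1+\|Y\|s_j(M_\lambda)\}$. Since $s_j(M_\lambda)\le e^{\mu-cj^{2/n}}$, we conclude that
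$$
\log|\cD(\lambda,\omega)|\ge\sum_j\log^+\big(s_j(M_\lambda)/2\big)-CL^{n/2+5/6}\,.
$$
If $\re\lambda\le0$, then Lemmas~\ref{L5} and~\ref{L6} give, for each fixed rational $a\in(a_0,a_m)$,
$$
\log^+\big(s_j(M_\lambda)/2\big)\ge\big(\kappa a-\Theta(a)j^{2/n}\big)^+-o(L)\,,
$$
uniformly in $\lambda$ and $j\le C_\rho L^{n/2}$. We use this for a finite, arbitrarily fine set of rational ages. By \eqref{Riemann},
$$
\log|\cD(\lambda,\omega)|\ge\Phi(\lambda)-o(L^{1+n/2})\,,\qquad|\lambda|\le\rho L\,,\quad\lambda\notin Z_L\,.
$$
This also holds for $\re\lambda>0$, where $\Phi=0$.

Together with Lemma~\ref{L3}, this shows that the subharmonic functions $L^{-1-n/2}\log|\cD(L\lambda,\omega)|$ are locally uniformly bounded above and converge to $\Phi$ locally in measure. By the compactness theorem for subharmonic functions \cite[Theorem~4.1.9]{Hormander}, they converge in $L_{1,\mathrm{loc}}(\C)$. Applying $\frac1{2\pi}\Delta$ gives the vague convergence
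$$
L^{-1-n/2}\sum_k\delta_{\lambda_k/L}\longrightarrow\frac{\Delta\Phi}{2\pi}=\frac{n(n+2)}{8\pi}\,C_*\,|\re\lambda|^{n/2-1}\,1_{\{\re\lambda<0\}}\,\rd\lambda
$$
along the integers. Uniform continuity of test functions extends it to real $L\to\infty$. The limit measure does not charge $\partial\mathcal O$, and the theorem follows.\qed

\section{Appendix}

The first lemma is a short-time variant of the doubling estimates in \cite{Poon,EFV}. We include a proof because the dependence on $\tau$ is essential.

\begin{lem}\label{A:freq}
Given $M\ge1$, there are $\rho,\tau_0\in(0,1/2)$ and $C>0$ with the following property. Let $0<\tau\le\tau_0$, and let $D$ be a real symmetric $M$-Lipschitz matrix field on $[-3\tau,0]\times B_1$ with $\frac12\le D\le\frac32$ and $D(0,0)=1$. Suppose that $u\in C^{1,1}$ satisfies
$$
|\partial_tu-\dv(D\nabla u)|\le M(|u|+|\nabla u|)\,,\qquad\sup_t\|u(t)\|_{H^1(B_1)}\le1\,,
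$$
and $\|u(-\tau)\|_{L_2(B_\rho)}\ge e^{-\rho^2/\tau}$. Then $\|u(0)\|_{L_2(B_r)}\ge r^{C/\tau}$ for $0<r\le1/4$.
\end{lem}

\begin{proof}
{\bf (i)} Let $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$, and set $h:=(4r)^4\tau\le\tau$. For $s\in[h,3\tau]$ we evaluate $D$ at $(h-s,x)$ and define
$$
f(s,x):=\chi(x)\,u(h-s,x)\,e^{-|x|^2/(8s)}\,,\qquad p:=\frac{2|x|^2-Dx\cdot x}{16s^2}\,,
$$
$$
S:=-\dv(D\nabla)+p\,,\qquad Z:=\partial_s+\frac{Dx}{2s}\cdot\nabla\,,\qquad\mathsf e:=D\nabla f\cdot\nabla\bar f+p|f|^2\,.
$$
Put $H:=\int|f|^2\le1$, $E:=\int\mathsf e=\langle Sf,f\rangle$, and $q:=E/H$. The potential $p$ is comparable to $|x|^2/s^2$, so the uncertainty inequality gives $q\ge c/s$.

Let $\epsilon:=|x|+s$. Then $D-1$ and $\nabla(Dx)-1$ are $O(\epsilon)$, and $ZD=O(\epsilon/s)$. Conjugating the inequality for $u$ gives
$$
Zf+\frac n{4s}f=Sf+F\,,\qquad|F|^2\le C(\mathsf e+|f|^2)+C\,1_{\{|x|\ge1/2\}}(|u|^2+|\nabla u|^2)e^{-|x|^2/(4s)}\,.
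$$
Moreover,
$$
Zp=-\frac{1+O(\epsilon)}s\,p\,,\qquad Z\nabla f=\nabla Zf-\frac{1+O(\epsilon)}{2s}\nabla f\,,
$$
and $\frac{\rd}{\rd s}\int w=\int\big(Zw+\frac{n+O(\epsilon)}{2s}w\big)$ for Lipschitz functions $w$ compactly supported in $x$. Taking $w=|f|^2$ and $w=\mathsf e$, we find for almost all $s$
\begin{equation}\label{HE}
\begin{split}
H'&=2\re\langle Sf+F,f\rangle+O\Big(\frac1s\int\epsilon|f|^2\Big)\,,\\
E'&=2\re\langle Sf+F,Sf\rangle-\frac Es+O\Big(\frac1s\int\epsilon\,\mathsf e\Big)\,.
\end{split}
\end{equation}

{\bf (ii)} Set $\delta(s):=\frac14(s/\tau)^{1/4}$ and $\eta(s):=\frac1{100}(s\tau)^{-1/2}$. For small $\tau_0$ we have $s\le\delta<1/2$, and the region $|x|\ge\delta$ contributes at most
$$
Cs^{-3}e^{-\delta^2/(4s)}=Cs^{-3}\exp\big(-\tfrac1{64}(s\tau)^{-1/2}\big)\le\tfrac12e^{-\eta(s)}
$$
to $H$, to $\|F\|^2$, and to the error terms in \eqref{HE}.

Call $s$ \emph{good} if $H(s)\ge e^{-\eta(s)}$. At good points, $\|F\|^2\le CE$, and the two error terms are $O(\delta H/s)$ and $O(\delta E/s)$. Since
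$$
2\re\langle Sf+F,Sf-qf\rangle=2\|Sf-qf\|^2+2\re\langle F,Sf-qf\rangle\ge-\tfrac12\|F\|^2\,,
$$
it follows from \eqref{HE} that, at good points,
\begin{equation}\label{freq}
q-\frac Cs\le(\log H)'\le Cq\,,\qquad\big(\log(sq)\big)'\ge-\frac{C\delta}s\,.
\end{equation}
Note that $\int_0^{3\tau}\delta(s)s^{-1}\,\rd s\le C$. So far no constant depends on $\rho$.

{\bf (iii)} We take $\rho$ small and then $\tau_0$ small. At $s_1:=h+\tau\le2\tau$, the hypothesis gives $\log H(s_1)\ge-3\rho^2/\tau$. As long as $[s_1,s]$ consists of good points, \eqref{freq} yields
$$
\log H(s)\ge-3\rho^2/\tau-C\ge-4\rho^2/\tau>-\eta(s)\,.
$$
Hence all of $[s_1,3\tau]$ is good. Since $H\le1$, we also get $\int_{s_1}^{3\tau}q\le4\rho^2/\tau$. Thus $s_0q(s_0)\le12\rho^2/\tau$ for some $s_0\in[s_1,3\tau]$.

Now let $s$ decrease from $s_1$. As long as $[s,s_1]$ is good, \eqref{freq} gives $sq(s)\le C\rho^2/\tau$, and therefore
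\begin{equation}\label{low}
\log H(s)\ge-\frac{\rho^2}\tau\Big(3+C\log\frac{2\tau}s\Big)\,.
\end{equation}
If $\rho$ is so small that $\rho^2(3+C\log(2y))<\sqrt y/100$ for all $y\ge1/2$, the right-hand side exceeds $-\eta(s)$. So all of $[h,s_1]$ is good, and \eqref{low} holds at $s=h$. Finally, $\delta(h)=r$, so {\bf (ii)} gives $\|u(0)\|_{L_2(B_r)}^2\ge H(h)/2$. The claim follows from \eqref{low}.
\end{proof}

The second lemma bounds the distance traveled by zeros along a \emph{real} parameter interval. It is an estimate of Crofton type.

\begin{lem}\label{A:length}
Let $\D:=\{z\in\C\,;\,|z|<4\}$, and let $f$ be entire on $\C^2$. Suppose that $f(\cdot,z)$ has at most $N$ zeros in $\D$ for each $z\in\D$, and that
$$
\int_\D\#\{z\in\D\,;\,f(\lambda,z)=0\}\,\rd\lambda\le N\,.
$$
Then $\int_0^1\sum_k|\lambda_k'(z)|\,\rd z\le CN^2$ with an absolute constant $C$, where the sum runs over the simple zeros $\lambda_k(z)$ of $f(\cdot,z)$ in the unit disc.
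\end{lem}

\begin{proof}
Put $f^*(\lambda,z):=\overline{f(\bar\lambda,\bar z)}$. The analytic set
$$
\mathcal C:=\{(\lambda,\lambda^*,z)\in\D^3\,;\,f(\lambda,z)=f^*(\lambda^*,z)=0\}
$$
is defined by two equations and has finite fibers over $z$. If nonempty, it thus has pure dimension one. Let $F=(F_1,F_2,F_3):\Sigma\to\mathcal C$ be its normalization. Here $\Sigma$ is a possibly disconnected Riemann surface, and $F$ is holomorphic, proper, and bijective outside countable sets. The area formula and the hypotheses give
$$
\int_\Sigma|F_p'|^2=\int_\D\#F_p^{-1}(\lambda)\,\rd\lambda\le CN^2\,,\qquad p=1,2,3\,.
$$

Let $0\le\chi\in C_c^\infty(\D^3)$ equal $1$ on the closed unit polydisc. In local coordinates, $|\Delta(\chi\circ F)|\le C|F'|^2$. Let $h$ be $F_1+F_2$ or $\mathrm i(F_1-F_2)$. On each component of $\Sigma$ where $h$ is not constant, $\Delta|\im h|$ is the measure $2|\rd h|$ on the curves $\{\im h=0\}$. The other components contribute nothing below. Consequently,
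$$
2\int_{\{\im h=0\}}(\chi\circ F)\,|\rd h|=\int_\Sigma|\im h|\,\Delta(\chi\circ F)\le CN^2\,.
$$
For real $z$, the arcs $z\mapsto(\lambda_k(z),\overline{\lambda_k(z)},z)$ lie in the regular part of $\mathcal C$, and $\im h=0$ on them. Along these arcs, $|\rd h|$ equals $2|\re\lambda_k'|\,\rd z$ for the first choice of $h$ and $2|\im\lambda_k'|\,\rd z$ for the second. Adding the two estimates proves the lemma.
\end{proof}

\end{document}
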